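\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=32mm,bottom=40mm]{geometry}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb, mathrsfs, tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\ms}{\mathscr}
\newcommand{\wh}{\widehat}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Cohomology of $p$-group covers]{Cohomology of $p$-group covers of curves:\\
a short proof of Garnek's decomposition}
\author{Claude}
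\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite $p$-group $G$ act on a smooth projective curve $X$ over an algebraically closed field $k$ of characteristic $p$. A theorem of Garnek splits the Hodge and de~Rham cohomology of $X$ into a global part and the cohomologies of Harbater--Katz--Gabber covers, provided that the stabilizers are normal and that $X$ carries a ``magical element''. We give a short proof of this theorem. Modulo free $k[G]$-modules it comes from three split exact sequences, and the free part is fixed by the Riemann--Hurwitz formula. The same argument gives a decomposition for every $p$-group cover.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}
When a finite group $G$ acts on a curve over a field $k$, the cohomology groups of the curve become $k[G]$-modules. In characteristic zero the formula of Chevalley and Weil \cite{CW} expresses these modules through the genus of the quotient curve and one contribution from each branch point. If the characteristic divides $\# G$, a module is no longer determined by its composition factors, and formulas of this shape are harder to obtain. We refer to \cite{Kani} for tame covers and to \cite{Kock} for weakly ramified ones. For $p$-groups in characteristic $p$, Garnek conjectured in \cite{Ga1} that the cohomology still splits into a global part and local parts. In \cite{Ga1} and \cite{Ga2} he proved this for generic covers. The purpose of this article is to give a simpler proof of his theorem.

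Throughout, $k$ is algebraically closed of characteristic $p > 0$, $G$ is a finite $p$-group, and $\pi : X \to Y$ is a $G$-cover of connected smooth projective curves over $k$. We write $g_X$, $g_Y$ for the genera and $B \subset Y(k)$ for the branch locus. Above each $Q \in Y(k)$ we fix a point $P_Q \in X(k)$, and we let $G_Q$ be its stabilizer.

The local parts come from the following theorem of Harbater \cite{Harbater} and Katz--Gabber \cite{Katz}. There is a connected $G_Q$-cover $\ms X_Q^{\circ} \to \PP^1$ which is \'etale away from $\infty$ and has a single point above $\infty$, whose completed local ring is $G_Q$-equivariantly isomorphic to the $k$-algebra $\wh{\mc O}_{X, P_Q}$. The induced $G$-cover $\ms X_Q := \bigsqcup_{G/G_Q} \ms X_Q^{\circ}$ of $\PP^1$ is the \emph{HKG-cover} attached to $Q$.

The global part is built from augmentation ideals. For a subgroup $H \le G$ put $I_{G, H} := \ker(k[G] \to k[G/H])$. This module is induced from the augmentation ideal of $H$. Let $I_G := I_{G, G}$ and
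\[
	I_{X/Y} := \ker \Big( \sum : \bigoplus_{Q \in B} I_{G, G_Q} \to I_G \Big).
\]
Finally, let $G_{P, i}$ be the lower ramification groups at $P \in X(k)$. Garnek's hypotheses are:
\begin{enumerate}[(A)]
	\item \label{enum:A} every $G_Q$ is normal in $G$,
	\item \label{enum:B} some $z \in k(X)$ with $\tr_{X/Y}(z) \neq 0$ satisfies $\ord_P(z) \ge -\sum_{i \ge 1} (\# G_{P, i} - 1)$ at all $P \in X(k)$.
\end{enumerate}
He calls such a function $z$ a \emph{magical element}. We can now state the main theorem of \cite{Ga2}. The dual of a $k[G]$-module $M$ is denoted by $M^{\vee}$.

\begin{Theorem}[Garnek] \label{thm:main}
	If $\pi$ satisfies \ref{enum:A} and \ref{enum:B}, then as $k[G]$-modules:
	\begin{align*}
		H^0(X, \Omega_X) &\cong k[G]^{\oplus g_Y} \oplus I_{X/Y} \oplus \bigoplus_{Q \in B} H^0(\ms X_Q, \Omega_{\ms X_Q}),\\
		H^1(X, \mc O_X) &\cong k[G]^{\oplus g_Y} \oplus I_{X/Y}^{\vee} \oplus \bigoplus_{Q \in B} H^1(\ms X_Q, \mc O_{\ms X_Q}),\\
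		H^1_{dR}(X) &\cong k[G]^{\oplus 2 g_Y} \oplus I_{X/Y} \oplus I_{X/Y}^{\vee} \oplus \bigoplus_{Q \in B} H^1_{dR}(\ms X_Q).
	\end{align*}
	Each of the three cohomology groups of $\ms X_Q$ is obtained by applying $\Ind^G_{G_Q}$ to the corresponding group of $\ms X_Q^{\circ}$.
\end{Theorem}

The original proof, which is the only one we know of, has two stages. In \cite{Ga1}, forms and functions are expanded in the normal basis generated by $z$ and in the dual basis. Splitting the resulting residue maps gives a decomposition whose local terms depend on $z$. In \cite{Ga2}, these terms are identified with the cohomologies of $\ms X_Q$, using local magical elements and an induction on $\# G$.

We use neither stage. Instead we disregard free $k[G]$-modules, including those of infinite rank. Functions and forms on the affine \'etale part of the cover give free modules, and so do Laurent series at the remaining points. Once these are discarded, the cohomology reduces to a module built from the completed local rings, together with corrections coming from residues and from constants. For $\ms X_Q^{\circ}$ the corrections vanish, as there is only one point at infinity. Thus one computation, applied to $X$ and to the curves $\ms X_Q^{\circ}$, gives the decomposition up to free summands. Comparing dimensions finishes the proof.

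The condition \ref{enum:A} plays no role in this argument, and \ref{enum:B} serves only to show that the groups $G_Q$ generate $G$. Without these conditions we obtain the following statement. For a finite $G$-set $R$, let $k[R]_0$ be the kernel of the map $k[R] \to k$ that adds up the coefficients.

\begin{Theorem} \label{thm:general}
	Let $\pi : X \to Y$ be any $G$-cover. Choose a finite non-empty set $S \subset Y(k)$ containing $B$ and put $R := \pi^{-1}(S)$. For every exact sequence of $k[G]$-modules
	\begin{equation} \label{eqn:J}
		0 \to J \to k[G]^{\oplus (g_Y + \# S - 1)} \to k[R]_0 \to 0
	\end{equation}
	there are isomorphisms of $k[G]$-modules:
	\begin{align*}
		H^0(X, \Omega_X) &\cong J \oplus \bigoplus_{Q \in B} H^0(\ms X_Q, \Omega_{\ms X_Q}),\\
		H^1(X, \mc O_X) &\cong J^{\vee} \oplus \bigoplus_{Q \in B} H^1(\ms X_Q, \mc O_{\ms X_Q}),\\
		H^1_{dR}(X) &\cong J \oplus J^{\vee} \oplus \bigoplus_{Q \in B} H^1_{dR}(\ms X_Q).
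	\end{align*}
	Moreover, a sequence \eqref{eqn:J} always exists.
\end{Theorem}

The sequence \eqref{eqn:J} involves only $g_Y$ and the stabilizers. Hence Theorem~\ref{thm:general} establishes the decomposition conjectured in \cite[Section~1]{Ga1} for all $p$-group covers.

\begin{Example}
	Let $\pi$ be an \'etale $\ZZ/p$-cover, so that \ref{enum:B} fails. If $S$ is a single point, then $k[R]_0 \cong I_G$ is a quotient of $k[G]$ by a trivial submodule of dimension one. Thus we may take $J = k[G]^{\oplus (g_Y - 1)} \oplus k$. We recover Tamagawa's formula $H^0(X, \Omega_X) \cong J$ from \cite{Tamagawa}, and we see that $H^1_{dR}(X) \cong J^{\oplus 2}$.
\end{Example}

Several ingredients come from earlier work. Holomorphic and logarithmic forms are compared through residues in \cite{Kani}, \cite{Nakajima} and \cite{Ga1}. Up to projective summands, the module $J$ appears in the description of the Cartier-semisimple differentials by Nakajima \cite{Nakajima}, Borne \cite{Borne} and Stalder \cite{Stalder}. Garnek's papers already use the injectivity of $k[G]$, the cocycle description \eqref{eqn:dR}, and the freeness of the module of forms on the affine part of an HKG-cover. Our local modules are modelled on those of \cite[Section~3]{Ga2}, with the lattices spanned by magical elements left out. The averaging in Lemma~\ref{lem:free} is Higman's projectivity criterion \cite{Higman}.

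\subsection*{Outline of the paper}
Section~\ref{sec:prelim} collects textbook facts on modules and curves. In Section~\ref{sec:stable} we compute the cohomology of an arbitrary cover, and in particular of an HKG-cover, modulo free modules. Theorems~\ref{thm:main} and~\ref{thm:general} are deduced in Section~\ref{sec:p_gp}.

\section{Preliminaries} \label{sec:prelim}
Modules are left modules and may have infinite dimension. Since $k[G]$ is a local Frobenius algebra, the classes of free, projective and injective $k[G]$-modules coincide (cf. \cite[Theorem~15.9]{Lam}; projective modules over a local ring are free). We write
\[
	M \sim M' \quad \textrm{ if } \quad M \oplus F \cong M' \oplus F' \textrm{ for some free modules } F, F'.
\]
This equivalence relation respects direct sums and induction from subgroups. We use two standard facts.
\begin{itemize}
	\item A short exact sequence splits if one of its outer terms is free. The middle term is then equivalent to the other outer term.
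	\item (Schanuel's lemma and its dual.) Two surjections from free modules onto a given module have equivalent kernels. Two embeddings of a given module into free modules have equivalent cokernels.
\end{itemize}

\begin{Lemma} \label{lem:cancel}
	Suppose that $M \sim M'$ and $\dim_k M' \le \dim_k M < \infty$. Then $M \cong M' \oplus k[G]^{\oplus a}$ for some $a \ge 0$. In particular, $M \cong M'$ if the dimensions agree.
\end{Lemma}
\begin{proof}
	Identify $M \oplus F$ with $M' \oplus F'$. Then $M \subset M' \oplus F''$ for a free submodule $F'' \subset F'$ of finite rank. Restricting the projection onto $M$, we see that $M$ is a direct summand of $M' \oplus F''$. By the Krull--Schmidt theorem, each indecomposable module other than $k[G]$ occurs in $M$ at most as often as in $M'$. Exchanging $M$ and $M'$ in this argument shows that the multiplicities are equal.
\end{proof}

We turn to curves. Let $S$ and $R$ be as in Theorem~\ref{thm:general}. The curve $V := X \setminus R$ is affine and $V \to V/G$ is \'etale. Put $A := \mc O_X(V)$ and $\Omega_A := \Omega_X(V)$. For a point $P \in R$ with uniformizer $t$ let:
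\begin{align*}
	\mf m_P &:= t k[[t]], & \wh{\mc O}_P &:= k[[t]], & \ms L_P &:= k((t)),\\
	\wh \Omega_P &:= k[[t]] \, dt, & \wh \Omega^{\log}_P &:= t^{-1} k[[t]] \, dt, & \Omega_{\ms L_P} &:= k((t)) \, dt.
\end{align*}
The same symbols without the index $P$ denote the direct sums over $P \in R$. These sums are $k[G]$-modules, with $g$ acting as $(g^{-1})^*$. Laurent expansion gives embeddings $A \subset \ms L$ and $\Omega_A \subset \Omega_{\ms L}$. We identify $k[R]$ with the tuples of constants in $\ms L$, so that
\begin{equation} \label{eqn:constants}
	\wh{\mc O} = k[R] \oplus \mf m, \qquad A \cap \wh{\mc O} = k.
\end{equation}
The residues at the points of $R$ form an equivariant surjection $\res : \Omega_{\ms L} \to k[R]$. It vanishes on $d \ms L$, and its kernel on $\wh \Omega^{\log}$ is $\wh \Omega$.

Let $j : V \to X$ be the inclusion. For $\mc F = \mc O_X$ and $\mc F = \Omega_X$, the complex $j_* j^* \mc F \to j_* j^* \mc F/\mc F$ is an acyclic resolution of $\mc F$. Its global sections are $A \to \ms L/\wh{\mc O}$ and $\Omega_A \to \Omega_{\ms L}/\wh \Omega$ respectively. These resolutions are compatible with $d$ and with $G$, so the total complex gives:
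\begin{equation} \label{eqn:dR}
	H^1_{dR}(X) \cong \frac{\{ (\omega, f) \in \Omega_A \times \ms L/\wh{\mc O} : \omega - df \in \wh \Omega \}}{\{ (dh, h) : h \in A \}}.
\end{equation}
We see also that $\Omega_{\ms L}/(\Omega_A + \wh \Omega) \cong H^1(X, \Omega_X)$, which has dimension one. Together with the residue theorem this yields:
\begin{equation} \label{eqn:ML}
	\Omega_A + \wh \Omega = \{ \eta \in \Omega_{\ms L} : \res(\eta) \in k[R]_0 \}.
\end{equation}
Lastly, recall that $\dim_k H^1_{dR}(X) = 2 g_X$, that $H^1(X, \mc O_X) \cong H^0(X, \Omega_X)^{\vee}$ by Serre duality, and that the different of $\pi$ has exponent $d_P = \sum_{i \ge 0} (\# G_{P, i} - 1)$ at $P$ (cf. \cite[IV, \S 1, Proposition~4]{Serre}).

\section{Cohomology modulo free modules} \label{sec:stable}
Keep the notation of Section~\ref{sec:prelim}. For $P \in R$ define
\[
	N_P := \{ (\omega, f) \in \Omega_{\ms L_P} \times \ms L_P/\mf m_P : \omega - df \in \wh \Omega_P^{\log} \},
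\]
and let $N := \bigoplus_{P \in R} N_P$. As modules over the stabilizer of $P$, both $\wh \Omega_P^{\log}$ and $N_P$ depend only on the action of this stabilizer on $\wh{\mc O}_P$. This section is devoted to the following result.

\begin{Theorem} \label{thm:stable}
	Let $J$ be the kernel of a surjection $F \to k[R]_0$, where $F$ is a free $k[G]$-module of finite rank. Then:
	\[
		H^0(X, \Omega_X) \sim J \oplus \wh \Omega^{\log}, \qquad
		H^1_{dR}(X) \sim J \oplus J^{\vee} \oplus N.
	\]
\end{Theorem}

We first exhibit the free modules that will be discarded.

\begin{Lemma} \label{lem:free}
	The $k[G]$-modules $A$, $\Omega_A$, $\Omega_{\ms L}$ and $E := \{ f \in \ms L : df \in \Omega_A \}$ are free.
\end{Lemma}
\begin{proof}
	Since $A$ is finite \'etale over $A^G$, the trace $A \to A^G$ is onto. Choose $\theta \in A$ with $\sum_{g \in G} g(\theta) = 1$. The element $\theta^p$ satisfies the same equation, so we may assume that $d \theta = 0$. Then each of the four modules is stable under multiplication by $\theta$. Let $M$ be one of them. The map
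	\[
		M \to k[G] \otimes_k M, \qquad m \mapsto \sum_{g \in G} g \otimes \theta \cdot g^{-1}(m)
	\]
	is equivariant for the action of $G$ on the first factor, and it is a section of $g \otimes m \mapsto g(m)$. Hence $M$ is projective, and therefore free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
	Let $D := \{ \omega \in \Omega_A : \res(\omega) = 0 \}$. By \eqref{eqn:ML}, $\res$ maps the free module $\Omega_A$ onto $k[R]_0$. Thus $D \sim J$ by Schanuel's lemma.

	\medskip \noindent \textbf{Step I: holomorphic forms.}
	Every element of $\Omega_{\ms L}$ is the sum of a logarithmic form and a form without residues. The latter lies in $D + \wh \Omega$ by \eqref{eqn:ML}. Hence $D + \wh \Omega^{\log} = \Omega_{\ms L}$. Also, $D \cap \wh \Omega^{\log} = \Omega_A \cap \wh \Omega = H^0(X, \Omega_X)$. Therefore subtraction gives an exact sequence
	\begin{equation} \label{eqn:seq1}
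		0 \to H^0(X, \Omega_X) \to D \oplus \wh \Omega^{\log} \to \Omega_{\ms L} \to 0.
	\end{equation}
	As $\Omega_{\ms L}$ is free, $H^0(X, \Omega_X) \sim J \oplus \wh \Omega^{\log}$.

	\medskip \noindent \textbf{Step II: de Rham cocycles.}
	Put
	\[
		Z := \{ (\omega, f) \in \Omega_A \times \ms L/\mf m : \omega - df \in \wh \Omega \}.
	\]
	Since $df$ has no residues, $Z = \{ (\omega, f) \in N : \omega \in D \}$. Thus the map $(\eta, (\omega, f)) \mapsto \eta - \omega$ gives an exact sequence
	\begin{equation} \label{eqn:seq2}
		0 \to Z \to D \oplus N \to \Omega_{\ms L} \to 0.
	\end{equation}
	Here surjectivity follows from \eqref{eqn:seq1}, because $N$ contains $\wh \Omega^{\log} \times \{ 0 \}$. Hence $Z \sim J \oplus N$.

	\medskip \noindent \textbf{Step III: de Rham coboundaries.}
	Consider the submodule $E_0 := A + k[R]$ of $E$ and the map
	\[
		\varphi : E \to Z, \qquad f \mapsto (df, f + \mf m).
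	\]
	By \eqref{eqn:constants}, the numerator in \eqref{eqn:dR} is $Z/\varphi(k[R])$. Hence $H^1_{dR}(X) \cong Z/\varphi(E_0)$. Moreover, $\varphi$ is injective on $E_0$. Indeed, if $h \in A$, $c \in k[R]$ and $h + c \in \mf m$, then $h \in A \cap \wh{\mc O} = k$, and so $h + c \in k[R] \cap \mf m = 0$. We claim that the maps $f \mapsto (\varphi(f), f + E_0)$ and $(\zeta, f + E_0) \mapsto \zeta - \varphi(f) + \varphi(E_0)$ form an exact sequence
	\begin{equation} \label{eqn:seq3}
		0 \to E \to Z \oplus E/E_0 \to Z/\varphi(E_0) \to 0.
	\end{equation}
	The first map is injective by the above, the second is onto, and their composition is zero. If $\zeta - \varphi(f) = \varphi(f_0)$ with $f_0 \in E_0$, then $(\zeta, f + E_0)$ is the image of $f + f_0$. This proves the claim. As $E$ is free, we get $H^1_{dR}(X) \sim Z \oplus E/E_0$.

	It remains to check that $E/E_0 \sim J^{\vee}$. The module $E/A$ is free, because the free submodule $A$ splits off from $E$. By \eqref{eqn:constants} we have $E_0/A \cong k[R]/k$, so $E/E_0$ is the cokernel of an embedding $k[R]/k \to E/A$. On the other hand, the standard pairing on $k[R]$ identifies $k[R]/k$ with $k[R]_0^{\vee}$, so $J^{\vee}$ is the cokernel of an embedding of $k[R]/k$ into the free module $F^{\vee}$. We conclude by the dual of Schanuel's lemma.
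\end{proof}

\begin{Corollary} \label{cor:hkg}
	For $Q \in S$ and $P = P_Q$ we have equivalences of $k[G_Q]$-modules:
	\[
		H^0(\ms X_Q^{\circ}, \Omega_{\ms X_Q^{\circ}}) \sim \wh \Omega_P^{\log}, \qquad H^1_{dR}(\ms X_Q^{\circ}) \sim N_P.
	\]
\end{Corollary}
\begin{proof}
	Apply Theorem~\ref{thm:stable} to the $G_Q$-cover $\ms X_Q^{\circ} \to \PP^1$ and the set $\{ \infty \}$. The fiber over $\infty$ is a single point, so we may take $F = J = 0$. The completed local ring at this point is equivariantly isomorphic to $\wh{\mc O}_P$.
\end{proof}

\section{$p$-group covers} \label{sec:p_gp}
We now compare $X$ with its HKG-covers. The group $G$ permutes the components of $\ms X_Q$ transitively, and the component $\ms X_Q^{\circ}$ has stabilizer $G_Q$. Hence the cohomologies of $\ms X_Q$ are induced from those of $\ms X_Q^{\circ}$, which is the last assertion of Theorem~\ref{thm:main}. For $Q \notin B$ we have $\ms X_Q^{\circ} = \PP^1$ and all three groups vanish.

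\begin{proof}[Proof of Theorem~\ref{thm:general}, the isomorphisms]
	Grouping the points of $R$ into orbits, we obtain $\wh \Omega^{\log} \cong \bigoplus_{Q \in S} \Ind^G_{G_Q} \wh \Omega^{\log}_{P_Q}$ and $N \cong \bigoplus_{Q \in S} \Ind^G_{G_Q} N_{P_Q}$. Thus, for any $J$ as in Theorem~\ref{thm:stable}, that theorem and Corollary~\ref{cor:hkg} give:
	\begin{align}
		H^0(X, \Omega_X) &\sim J \oplus \bigoplus_{Q \in B} H^0(\ms X_Q, \Omega_{\ms X_Q}), \label{eqn:stable_H0}\\
		H^1_{dR}(X) &\sim J \oplus J^{\vee} \oplus \bigoplus_{Q \in B} H^1_{dR}(\ms X_Q). \label{eqn:stable_dR}
	\end{align}
	Let $g_Q$ be the genus of $\ms X_Q^{\circ}$. The Riemann--Hurwitz formulas for $X$ and $\ms X_Q^{\circ}$ read:
	\[
		2 g_X - 2 = \# G \cdot (2 g_Y - 2) + \sum_{Q \in S} [G : G_Q] \, d_{P_Q}, \qquad
		2 g_Q - 2 = -2 \cdot \# G_Q + d_{P_Q}.
	\]
	Eliminating $d_{P_Q}$ and using $\# R = \sum_{Q \in S} [G : G_Q]$, we find:
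	\begin{equation} \label{eqn:dimension}
		g_X = \# G \cdot (g_Y + \# S - 1) - (\# R - 1) + \sum_{Q \in B} [G : G_Q] \, g_Q.
	\end{equation}
	For $J$ as in \eqref{eqn:J}, this says that both sides of \eqref{eqn:stable_H0} have dimension $g_X$ and both sides of \eqref{eqn:stable_dR} have dimension $2 g_X$. By Lemma~\ref{lem:cancel}, the two sides are isomorphic in each case. Dualizing the first isomorphism gives the formula for $H^1(X, \mc O_X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	We first check, by the argument of \cite[Lemma~3.6]{Ga1}, that the groups $G_Q$ generate $G$. Otherwise they lie in a maximal subgroup $H$. This subgroup is normal of index $p$, so it contains the stabilizers of all points of $X$. Hence the different of $X \to X' := X/H$ has exponent $d_P$ at every $P$. By \ref{enum:B} we have $\ord_P(z) \ge -d_P$, i.e. $z$ is a global section of the inverse different. Thus $\tr_{X/X'}(z)$ is regular on $X'$ and equals a constant $c$. But then $\tr_{X/Y}(z) = pc = 0$, contrary to \ref{enum:B}.

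	Choose $S$ and $R$ as in Theorem~\ref{thm:general}, and identify $k[R]$ with $\bigoplus_{Q \in S} k[G/G_Q]$. We have a commutative diagram with exact rows:
	\[
	\begin{tikzcd}
		0 \arrow[r] & {\bigoplus_{Q \in S} I_{G, G_Q}} \arrow[r] \arrow[d, "\sum"] & {k[G]^{\oplus \# S}} \arrow[r] \arrow[d, "\sum"] & {k[R]} \arrow[r] \arrow[d, "\sum"] & 0\\
		0 \arrow[r] & I_G \arrow[r] & {k[G]} \arrow[r] & k \arrow[r] & 0.
	\end{tikzcd}
	\]
	The image of the left vertical arrow is a left ideal containing $g - 1$ for all $g$ in a generating set of $G$. Since $gh - 1 = g(h - 1) + (g - 1)$, this arrow is onto. Its kernel is $I_{X/Y}$, as $I_{G, G_Q} = 0$ for $Q \notin B$. The snake lemma now gives an exact sequence
	\[
		0 \to I_{X/Y} \to k[G]^{\oplus (\# S - 1)} \to k[R]_0 \to 0.
	\]
	Adding $k[G]^{\oplus g_Y}$ to the first two terms, we obtain a sequence \eqref{eqn:J} with $J = k[G]^{\oplus g_Y} \oplus I_{X/Y}$. The isomorphisms proved above become those of Theorem~\ref{thm:main}.
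\end{proof}

We close with the remaining claim of Theorem~\ref{thm:general}, which was not needed for Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:general}, existence of \eqref{eqn:J}]
	Take a surjection $k[G]^{\oplus n} \to k[R]_0$ with $n$ minimal, and let $J$ be its kernel. It suffices to show that $n \le g_Y + \# S - 1$. If this fails, then by \eqref{eqn:dimension} the right side of \eqref{eqn:stable_H0} has dimension greater than $g_X$. By Lemma~\ref{lem:cancel} and the Krull--Schmidt theorem, $k[G]$ is then a direct summand of $J$ or of some $H^0(\ms X_Q, \Omega_{\ms X_Q})$.

	In the first case, the quotient of $k[G]^{\oplus n}$ by this summand is free of rank $n - 1$ and still maps onto $k[R]_0$, contradicting minimality. The second case is impossible as well. The trace of a holomorphic form on $\ms X_Q$ lies in $H^0(\PP^1, \Omega_{\PP^1}) = 0$, so $\sum_{g \in G} g$ annihilates $H^0(\ms X_Q, \Omega_{\ms X_Q})$, whereas it does not annihilate $k[G]$.
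\end{proof}

\begin{thebibliography}{99}

\bibitem{Borne} N.~Borne.
A relative Shafarevich theorem.
\emph{Math. Z.}, 248, 2004. arXiv:math/0204088.

\bibitem{CW} C.~Chevalley and A.~Weil.
\"Uber das Verhalten der Integrale erster Gattung bei Automorphismen des Funktionenk\"orpers.
\emph{Abh. Math. Sem. Univ. Hamburg}, 10:358--361, 1934.

\bibitem{Ga1} J.~Garnek.
$p$-group Galois covers of curves in characteristic $p$.
\emph{Trans. Amer. Math. Soc.}, 376, 2023. arXiv:2201.04861.

\bibitem{Ga2} J.~Garnek.
$p$-group Galois covers of curves in characteristic $p$. II.
\emph{Doc. Math.}, 30(2):347--377, 2025. arXiv:2308.13290.

\bibitem{Harbater} D.~Harbater.
Moduli of $p$-covers of curves.
\emph{Comm. Algebra}, 8:1095--1122, 1980.

\bibitem{Higman} D.~G. Higman.
Modules with a group of operators.
\emph{Duke Math. J.}, 21:369--376, 1954.

\bibitem{Kani} E.~Kani.
The Galois-module structure of the space of holomorphic differentials of a curve.
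\emph{J. Reine Angew. Math.}, 367:187--206, 1986.

\bibitem{Katz} N.~M. Katz.
Local-to-global extensions of representations of fundamental groups.
\emph{Ann. Inst. Fourier (Grenoble)}, 36(4):69--106, 1986.

\bibitem{Kock} B.~K\"ock.
Galois structure of Zariski cohomology for weakly ramified covers of curves.
\emph{Amer. J. Math.}, 126:1085--1107, 2004.

\bibitem{Lam} T.~Y. Lam.
\emph{Lectures on modules and rings}.
Graduate Texts in Mathematics 189. Springer, 1999.

\bibitem{Nakajima} S.~Nakajima.
Equivariant form of the Deuring--\v{S}afarevi\v{c} formula for Hasse--Witt invariants.
\emph{Math. Z.}, 190:559--566, 1985.

\bibitem{Serre} J.-P. Serre.
\emph{Local fields}.
Graduate Texts in Mathematics 67. Springer, 1979.

\bibitem{Stalder} N.~Stalder.
On $p$-rank representations.
\emph{J. Algebra}, 280, 2004. arXiv:math/0402340.

\bibitem{Tamagawa} T.~Tamagawa.
On unramified extensions of algebraic function fields.
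\emph{Proc. Japan Acad.}, 27:548--551, 1951.

\end{thebibliography}
\end{document}
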